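# Local convexifiability beyond the generalized model, and a counterexample to the type four conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolář gave a sufficient condition and a necessary condition for a pseudoconvex hypersurface in $\mathbb C^2$ to be locally biholomorphic to a convex one. Both use a single weighted homogeneous model. We extend both to the whole Newton polygon, in every dimension. We then give an exact criterion, with no borderline case, for real-analytic hypersurfaces in $\mathbb C^2$ whose Levi form vanishes at the point and has a Hessian of rank at least two there. This disproves the conjecture that real-analytic pseudoconvex hypersurfaces of type four are convexifiable: a counterexample is $v=y^4+(u-x^2)^2y^2$. We prove that the conjecture becomes true when convexity is replaced by $\mathbb C$-convexity.

## 1. Results

Let $M$ be the germ at $0\in\mathbb C^n\times\mathbb C$ of a smooth hypersurface
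$$\rho:=F(z,u)-v=0,\qquad w=u+iv,\qquad F(0)=0,\quad dF(0)=0,$$
bounding the side $\rho<0$. Write $T^c$ for its complex tangent bundle and $D_z^2$ for the real Hessian in $z$. If $n=1$, put $z=x+iy$.

For a local biholomorphism $\Phi$ and $\xi\in TM$, let $II^\Phi(\xi)$ be the real Hessian of $\rho\circ\Phi^{-1}$ evaluated on $d\Phi\,\xi$. The Levi form $\Lambda(\xi)=II^\Phi(\xi)+II^\Phi(i\xi)$, $\xi\in T^c$, is independent of $\Phi$. We call $M$

- *convexifiable* if, for some $\Phi$, $II^\Phi\ge0$ on $TM$ near $0$;
- *uniformly convexifiable* if one can also arrange $II^\Phi\ge\delta\Lambda$ on $T^c$ with $\delta>0$;
- *$\mathbb C$-convexifiable* if, for some $\Phi$, $II^\Phi\ge0$ on $T^c$ near $0$. This is the Behnke–Peschl inequality, the differential condition for $\mathbb C$-convexity or lineal convexity [Ki].

### Previous results

Kohn and Nirenberg [KN] showed that pseudoconvexity does not imply convexifiability. After work on ordinary models [K1, K3], Kolář [K5] attached to a pseudoconvex point of finite type $k>2$ in $\mathbb C^2$ a *generalized model* $P(z,u)$, homogeneous for weights $(1/k,\mu)$. He proved the following, where $h(z,u)$ ranges over polynomials of the same weight that are holomorphic in $z$.

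**A.** If $D_z^2(P+\operatorname{Re}h)>0$ for some $h$ and all $(z,u)\ne0$, then $M$ is convexifiable.

**B.** If $M$ is convexifiable, then $D_z^2(P+\operatorname{Re}h)\ge0$ for some $h$.

To my knowledge these are the best general criteria available. Some rigid hypersurfaces are treated in [K4], and [K6] gives a necessary condition on homogeneous models in higher dimensions.

The paper [K2] states the conjecture that *every real-analytic pseudoconvex hypersurface in $\mathbb C^2$ is convexifiable at a point of type four*, and proves it under an additional assumption on the model. See [GH] for the related problem of plurisubharmonic defining functions at such points.

### The Newton polygon criterion

Give $z^\alpha\bar z^\beta u^l$ the exponent $(j,l)$, where $j=|\alpha|+|\beta|$. A weight $\mathbf w=(\sigma,\tau)$ with $\sigma>0$ and $0<\tau<1$ is *admissible* if $\sigma j+\tau l\ge1$ for every Taylor term of $F$.

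Let $\mathcal N$ be the Newton polygon of the Taylor terms of $F$ with $j\ge2$, assumed nonempty. Thus $\mathcal N$ is the convex hull of the corresponding quadrants $(j,l)+\mathbb R_+^2$. A *face* is a vertex or a compact edge. For a germ $G(z,u)$, write $G_{\mathbf w}$ for the sum of its terms of weight one, and $G_e$ for the sum of its terms on a face $e$. (Newton polyhedra of real hypersurfaces are used for other purposes in [Ka].)

The coordinates are *prepared* if one of the following holds:

(i) $F$ is real-analytic and $F=O(|z|^2)$;

(ii) $\mathcal N$ has vertices $(k,0)$ and $(2,s)$ with $k>2$, and no Taylor term of $F$ lies below the line through a compact edge.

Every real-analytic hypersurface has coordinates satisfying (i), for example normal coordinates.

**Theorem 1.** *Let $n\ge1$, and write $\operatorname{Re}h$ for $\operatorname{Re}h(z,u)$.*

(a) *If $M$ is $\mathbb C$-convexifiable, there is a single holomorphic germ $h$ such that $(F+\operatorname{Re}h)_{\mathbf w}$ is convex in $z$ for every admissible $\mathbf w$. In prepared coordinates, $(F+\operatorname{Re}h)_e$ is convex in $z$ for every face $e$.*

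(b) *In prepared coordinates, $M$ is uniformly convexifiable if some holomorphic polynomial $h$ satisfies*
$$D_z^2(F+\operatorname{Re}h)_e>0\quad\text{on }\{z\neq0,\ u\ne0\}\text{ for every face }e.\tag{1}$$

(c) *Suppose the coordinates are prepared and every $F_e$ is strictly plurisubharmonic in $z$ on $\{z\ne0,\ u\ne0\}$. Then the finite-dimensional condition (1) is necessary and sufficient for uniform convexifiability.*

Statement A follows from (b) with $n=1$ and a single edge, joining $(k,0)$ to $(2,s)$. Statement B follows from (a) with one weight; if $\mu=0$, restrict to $u=0$.

Both extensions are strict. Consider
$$v=|z|^{10}+u^2|z|^8+u^6Q,\qquad Q=|z|^6+a|z|^2\operatorname{Re}z^4,\qquad 0\le a<9/5 .$$
This hypersurface is pseudoconvex. Its generalized model $|z|^{10}+u^2|z|^8$ passes test B and fails test A for every $a$. On $|z|=1$,
$$Q_{z\bar z}^2-|Q_{zz}|^2=(5a\operatorname{Re}z^4-3)^2+36-100a^2 .$$
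If $Q+\operatorname{Re}\alpha z^6$ is convex, then so is $Q$, by averaging over $z\mapsto iz$. Theorem 1 therefore gives convexifiability for $a<3/5$ and nonconvexifiability for $a>3/5$.

### An exact criterion, including borderline cases

Let $n=1$. The Levi form is then a function $\lambda$ on $M$, defined up to a positive factor. A pseudoconvex $M$ has type four at $0$ exactly when $\lambda(0)=0$ and the Hessian of $\lambda$ at $0$ does not vanish on $T^c_0$.

For real-analytic $M$, define two invariants $m\le N\le\infty$:

- $2N$ is the supremum of the orders of vanishing of $\lambda$ along regular real-analytic curves in $M$ through $0$;
- $2m$ is the same supremum over curves everywhere tangent to $T^c$.

**Theorem 2.** *Let $M\subset\mathbb C^2$ be real-analytic and pseudoconvex. Suppose $\lambda(0)=0$ and the Hessian of $\lambda$ on $T_0M$ has rank at least two. Then $M$ fails to be convexifiable if and only if*
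$$m\text{ is finite and even},\qquad\text{and}\qquad N\ge3m-2 .$$
*In that case $M$ is not even CR-diffeomorphic to a smooth convex hypersurface.*

**Corollary.** *For $m\ge2$, the hypersurface*
$$M_m:\quad v=y^4+(u-x^m)^2y^2$$
*is pseudoconvex near $0$ and of type four at $0$. It is convexifiable if and only if $m$ is odd. In particular, the type four conjecture is false.*

All $M_m$ have the generalized model $v=y^4+u^2y^2$, which lies in the gap between A and B. By Theorem 2 this model is convexifiable, yet it agrees to arbitrarily high order with nonconvexifiable $M_m$. So no test on a finite jet can close the gap in general.

There are also counterexamples with an isolated weakly pseudoconvex point. For $N\ge2$, the hypersurface $v=y^4+((u-x^2)^2+x^{2N})y^2$ is convexifiable exactly when $N\le3$.

**Theorem 3.** *Every real-analytic pseudoconvex hypersurface in $\mathbb C^2$ is $\mathbb C$-convexifiable at every point of type four.*

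Thus $\mathbb C$-convexifiability is strictly weaker than convexifiability, already for polynomial hypersurfaces of type four.

We do not decide every borderline case. For type four points where the Hessian of $\lambda$ has rank one, we obtain Theorem 3 and a sufficient condition for convexifiability (Proposition 10).

**Notation.** All estimates hold near $0$. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. The symbol $o(E)$ denotes a quantity bounded by $E$ times a function tending to zero at the origin.

## 2. A convexification lemma

We use $(z,u)$ as coordinates on $M$. A tangent vector is $\xi=(\zeta,\omega)$, where $\omega=t+i\,dF(\zeta,t)$ and $t\in\mathbb R$. We have
$$\rho_w=\tfrac i2(1-iF_u),\qquad \partial\rho=\rho_w\,(dw-p\cdot dz),\qquad p=-F_z/\rho_w .$$
So $T^c$ consists of the vectors $(\zeta,p\cdot\zeta)$. The chain rule gives
$$II^\Phi(\xi)=D^2F(\zeta,t)-2\operatorname{Re}\partial\rho\big(\Gamma(\xi,\xi)\big),\qquad\Gamma=(d\Phi)^{-1}D^2\Phi,\tag{2}$$
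where $D^2F(\zeta,t)$ is the Hessian quadratic form at the vector $(\zeta,t)$. For $n=1$ we take $\lambda=\Lambda(1,p)$, so that
$$\lambda=D^2F(1,\operatorname{Re}p)+D^2F(i,\operatorname{Re}ip)=\Delta_zF+O(|F_z||F_{zu}|+|F_z|^2).\tag{3}$$

**Lemma 4.** *Let $E\ge0$ be a function on $M$, and let $h$ be holomorphic with $h(0)=0$ and $dh(0)=0$. Let $K\in\mathbb R$, with $K=0$ if $n>1$. Put $\mathsf q=h_{zz}+Kzh_z$. Suppose that on $M$*
$$\mathcal H(\zeta):=D_z^2F(\zeta)+\operatorname{Re}\big[(\mathsf q+2KzF_z)(\zeta,\zeta)\big]\gtrsim E|\zeta|^2,$$
$$|\mathsf q|+|h_{zw}|^2+|F_{zu}|^2\lesssim E,\qquad |F_z|^2=o(E).$$
*Then $II^\Phi\gtrsim E|\zeta|^2+t^2$ for some $\Phi$.*

*Proof.* Let $\Phi=(\chi(z),W)$ with $W=w+ih+iLw^2$; a quadratic term in $w$ is used in the same way in [K5]. Take $\chi(z)=z$ if $K=0$, and otherwise $\chi(0)=0$, $\chi'=e^{-Kz^2/2}$. Put $\nu=-2i\rho_w/W_w=1+o(1)$. Formula (2) becomes
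$$II^\Phi=D^2F(\zeta,t)+\operatorname{Re}\Big[2KzF_z\zeta^2+\nu\big(\mathsf q(\zeta,\zeta)+2(h_{zw}\cdot\zeta)\omega+(h_{ww}+2L)\omega^2\big)\Big].$$
Since $\omega=t+o(|t|+\sqrt E|\zeta|)$, we get
$$II^\Phi\ge\mathcal H(\zeta)+2Lt^2-C\big(\sqrt E|\zeta||t|+t^2\big)+o(E|\zeta|^2+t^2),$$
with $C$ independent of $L$. Choose $L$ large, and then shrink the neighbourhood. ∎

## 3. Proof of Theorem 1

### Necessity

Suppose $II^\Phi\ge\delta\Lambda$ on $T^c$, with $\delta\ge0$. Let $A_{ab}=-i\Gamma^w_{ab}$, where $a,b,c,d$ index the $z$ variables. This is a symmetric matrix of holomorphic germs. By (2), on $T^c$,
$$II^\Phi=D_z^2F(\zeta)+\operatorname{Re}\big[(1-iF_u)A(\zeta,\zeta)\big]+O(|F_z||\zeta|^2).\tag{4}$$
Define
$$h(z,w)=\int_0^1(1-t)\sum_{a,b}A_{ab}(tz,w)z_az_b\,dt .$$

Fix an admissible weight and evaluate at $(\varepsilon^\sigma z,\varepsilon^\tau u)$ as $\varepsilon\downarrow0$. There
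$$D_z^2F=\varepsilon^{1-2\sigma}\big(D_z^2F_{\mathbf w}(z,u)+o(1)\big),\qquad F_z=O(\varepsilon^{1-\sigma}),\qquad w=\varepsilon^\tau(u+o(1)).$$

Suppose the lowest weight part $A'\neq0$ of $A$ had weight less than $1-2\sigma$. Then (4) would give $\operatorname{Re}A'(z,u)(\zeta,\zeta)\ge0$ for all $z,\zeta$ and real $u$. Rotating $\zeta$ gives $A'=0$, a contradiction. So all terms of $A$ have weight at least $1-2\sigma$, and all terms of $h$ have weight at least one. Let $A^0$ be the part of $A$ of weight $1-2\sigma$.

Differentiate the identity $D^2\Phi=d\Phi\circ\Gamma$. Symmetry of third derivatives shows that
$$\partial_c\Gamma^w_{ab}+\sum_d\Gamma^d_{ab}\Gamma^w_{cd}+\Gamma^w_{ab}\Gamma^w_{cw}$$
is symmetric in $a,b,c$. The last two terms have weight at least $1-2\sigma$. Taking the part of weight $1-3\sigma$, we find that $\partial_cA^0_{ab}$ is symmetric. Hence $A^0$ is a holomorphic Hessian in $z$, and Taylor's formula gives $A^0=(h_{\mathbf w})_{zz}$. Passing to the limit in (4) yields
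$$D_z^2(F+\operatorname{Re}h)_{\mathbf w}(\zeta)\ge\delta\big(D_z^2F_{\mathbf w}(\zeta)+D_z^2F_{\mathbf w}(i\zeta)\big).\tag{5}$$

Now let the coordinates be prepared. Every compact edge is cut out by an admissible weight. In case (i), so is every vertex, by an interval of weights.

Consider an exponent with $j\ge2$ that lies on one of these supporting lines but outside the corresponding face. It lies below another of these lines, so it does not occur in $h$. Terms with $j\le1$ do not affect $D_z^2$. Thus (5) holds with $e$ in place of $\mathbf w$ for these faces. In case (ii), the inequality for a vertex follows from that for an adjacent edge, by taking the part of highest or lowest degree in $z$.

Taking $\delta=0$ proves (a). Taking $\delta>0$, and keeping only the terms of $h$ on faces, proves the necessity in (c).

### Sufficiency

Discard the terms of $h$ that lie on no face. Let $G$ be the sum of all terms of $F+\operatorname{Re}h$ lying on faces, and put
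$$E=\sum_{(j,l)\text{ a vertex}}|z|^{j-2}|u|^l .$$
By the weighted AM–GM inequality, $|z|^{j-2}|u|^l\lesssim E$ for $(j,l)\in\mathcal N$. This monomial is $o(E)$ if $(j,l)\in\mathcal N$ lies on no face.

Apart from its part of degree at most one in $z$, the function $F$ is the sum of its terms on faces and of finitely many monomials times smooth functions. The exponents of these monomials lie in $\mathcal N$ but on no face. In case (i) this follows by grouping the convergent series, and in case (ii) from Taylor's formula. The coefficients $F(0,u)$ and $F_z(0,u)$ vanish in case (i) and are $O(|u|^{s+1})$ in case (ii). Therefore, on $M$,
$$|F|+|F_z|=o(E),\qquad |D^2_zF|+|h_{zz}|\lesssim E,$$
$$D_z^2F(\zeta)+\operatorname{Re}h_{zz}(\zeta,\zeta)=D_z^2G(\zeta)+o(E)|\zeta|^2 .$$

We claim that $D_z^2G(\zeta)\gtrsim E|\zeta|^2$. By continuity it suffices to consider sequences $(z,u)\to0$ with $z\ne0$ and $u\ne0$. Pass to a subsequence such that $z/|z|\to z_*$, the sign of $u$ is constant, and $|z|/|u|^{\sigma/\tau}$ converges in $[0,\infty]$ for the weight $(\sigma,\tau)$ of each edge.

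If this limit is $r\in(0,\infty)$ for an edge $e$, the terms on $e$ dominate. Then $D_z^2G/E$ tends to a positive multiple of $D_z^2G_e(rz_*,\pm1)$. Otherwise a single vertex $e$ dominates, and the limit is $D_z^2G_e(z_*,\pm1)$. Both limits are positive definite by (1), which proves the claim.

It remains to bound the mixed derivatives. A term with exponent $(j,l)\in\mathcal N$ contributes $O(|z|^{j-1}|u|^{\max(l-1,0)})$ to $F_{zu}$ or to $h_{zw}(z,u)$. If $l\ne1$, the square of this is $O(|z|^{j-2}|u|^l)=O(E)$.

Suppose $l=1$. By (1), every vertex has even second coordinate. So there is a vertex $(k,0)$, and the inequality $j'+kl'/2\ge k$ holds at every vertex $(j',l')$, hence on $\mathcal N$. Thus $2j\ge k$, and $|z|^{2j-2}\le|z|^{k-2}\le E$.

Finally, $F_{zu}(0,u)=O(E)$, and replacing $u$ by $u+iF$ changes $h_{zw}$ by $o(E)$. Lemma 4 applies with $K=0$. Since $\Lambda\lesssim E|\zeta|^2$, the resulting convexification is uniform. ∎

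## 4. Coordinates at a point of type four

From now on $n=1$. We need standard inequalities of Glaeser and Fefferman–Phong type.

**Lemma 5.** *Let $q\ge0$ be smooth with $q(0)=0$, and let $x$ be one of the coordinates. Near $0$:*

(a) *$|\nabla q|^2\lesssim q$ and $q_{xx}\ge-C\sqrt q$, uniformly over families bounded in $C^4$;*

(b) *$|q_xy|+|q_{xxx}y^3|\lesssim q+|q_{xx}|y^2+y^4$ for small real $y$;*

(c) *if $q_{xx}(0)=0$, then $q_x=o(\sqrt q)$ and $q_{xxx}^2\lesssim\sqrt q+|q_{xx}|$.*

*Proof.* Taylor expansion of the nonnegative values of $q$ at $x\pm y$ gives
$$|q_xy+q_{xxx}y^3/6|\le q+q_{xx}y^2/2+Cy^4 .$$
Using this at $y$ and at $2y$ proves (b). Taking $y=\sqrt q$ in each coordinate direction, and then $y=q^{1/4}$, proves (a). For (c), use (b) with $y=\sqrt q/\varepsilon$ for any fixed $\varepsilon>0$, and with $y=(\sqrt q+|q_{xx}|)^{1/2}$. Where a chosen value of $y$ is zero, let $y\to0$ instead. ∎

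The next lemma is essentially the case of the conjecture treated in [K2]. We include a proof for completeness.

**Lemma 6.** *Let $M$ be real-analytic and pseudoconvex, with $\lambda(0)=0$. If the Hessian of $\lambda$ is positive definite on $T_0^c$, then $M$ is convexifiable.*

*Proof.* The set where $d\lambda|_{T^c}=0$ is a regular real-analytic curve transverse to $T^c$. Make it the $u$-axis by a biholomorphism. Then pass to normal coordinates: replace $w$ by the solution $W$ of $\rho(z,w;0,W)=0$, where $\rho(z,w;\bar z,\bar w)$ is complexified. This keeps the axis and removes all terms $z^ju^l$ and $\bar z^ju^l$. Hence
$$F=b(u)|z|^2+\operatorname{Re}\big(c(u)z^2\bar z\big)+O(|z|^4),\qquad \lambda=4b+8\operatorname{Re}(cz)+O(|z|^2).$$
So $b\ge0$ and $b(0)=0$. The choice of axis gives $c=O(b)$.

Let $P_4$ be the quartic part of $F(z,0)$. By (3), $\Delta P_4$ is a positive definite quadratic form. After a rotation, $P_4$ therefore equals $\varepsilon|z|^4+\alpha x^4+\beta y^4$ modulo a harmonic quartic, with $\varepsilon,\alpha,\beta>0$.

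If $b\equiv0$, the only face polynomial is $P_4$. Otherwise $b=b_0u^s+\cdots$ with $b_0>0$ and $s$ even, and the face polynomials are $P_4$, $b_0u^s|z|^2$ and their sum. Theorem 1(b) applies. ∎

**Lemma 7.** *Let $M$ be real-analytic and pseudoconvex, with $\lambda(0)=0$. Suppose the Hessian of $\lambda$ has rank one on $T_0^c$. Then in suitable coordinates*
$$F=b(x,u)y^2+c(x,u)y^3+a(x,y,u)y^4,\tag{6}$$
*where $a(0)=1$, $b\ge0$, $b(0)=b_{xx}(0)=0$, and $c$ lies in the ideal $(b,b_x)$. Every $F$ with these properties satisfies $\lambda\asymp b+y^2$.*

*Proof.* Let $X_0\in T_0^c$ span the null line. The full Hessian is semidefinite, so $X_0$ lies in its kernel. Choose a real-analytic section $Y$ of $T^c$ with $Y(0)=iX_0$.

The set $S=\{Y\lambda=0\}$ is a real-analytic surface in $M$, tangent to $X_0$ and transverse to $Y$. In particular it is totally real. Choose real-analytic coordinates $(x,u)$ on $S$ such that $\partial_x$ spans $TS\cap T^c$. Extend them to holomorphic coordinates $(z,w)$.

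Now $S=\mathbb R^2$, and along $S$ we have $T^c=\mathbb C\times\{0\}$ and $TM=\{dv=0\}$. Change the sign of $w$ if necessary, so that the given side is $v>F$. Then $F=O(y^2)$, which gives an expansion (6).

By (3), $\lambda=2b+6cy+O(y^2)$. Hence $b\ge0$ and $b(0)=b_{xx}(0)=0$. Along $S$, the field $Y$ is a combination of $\partial_x$ and $\partial_y$ with nonzero $\partial_y$ coefficient, and it annihilates a positive analytic multiple of $\lambda$. Thus $c\in(b,b_x)$.

These properties give $F_z=o(|y|)$, $F_{zu}=O(|y|)$ and, by Lemma 5, $c=o(\sqrt b)$. So (3) yields
$$\lambda=2b+12a(0)y^2+o(b+y^2).$$
The rank hypothesis forces $a(0)>0$, and we rescale $w$ to get $a(0)=1$. The last formula also proves the final assertion. ∎

### The invariants $m$ and $N$

Assume the hypotheses of Theorem 2. The Hessian of $\lambda$ is nonzero on $T_0^c$. If it is definite there, then $m=1$ and Lemma 6 applies.

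Otherwise Lemma 7 applies, and the rank hypothesis says that $b_{uu}(0)>0$. Weierstrass preparation gives
$$b=\beta\,(f^2+\psi(x)),\qquad f=u-\phi(x),\tag{7}$$
with $\beta(x,u)>0$, $\psi\ge0$, $\phi=O(x^2)$ and $\psi=O(x^4)$. Hence $\lambda\asymp y^2+f^2+\psi$.

A regular curve on which $\lambda$ vanishes to order greater than two is tangent to the $x$-axis, so it can be parametrized by $x$. The largest order of vanishing is $\operatorname{ord}\psi$, attained on
$$\gamma(t)=(x,y,u)=(t,0,\phi(t)).\tag{8}$$

The bundle $T^c$ is the kernel of $\theta=du-\operatorname{Re}(p\,dz)$, and $p=O(|y|)$. Suppose $\lambda=O(x^{2j})$ on a curve tangent to $T^c$. Then $y=O(|x|^j)$, so $u=O(|x|^{j+1})$, and therefore $\phi=O(|x|^j)$. On the other hand, the $x$-axis is tangent to $T^c$, and $\lambda\asymp\phi^2+\psi$ there. Consequently
$$2N=\operatorname{ord}\psi,\qquad m=\min(\operatorname{ord}\phi,N)\ge2 .\tag{9}$$

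The Corollary and the examples following it are immediate from Lemma 7, (9) and Theorem 2.

## 5. The obstruction

Suppose $m$ is even and $N\ge3m-2$. Then $N>m$, so $\operatorname{ord}\phi=m$. The curve (8) therefore has the three properties in the next proposition. These properties are invariant under smooth CR diffeomorphisms, so the proposition proves the negative half of Theorem 2.

**Proposition 8.** *Let $m\ge2$ be even. No smooth convex hypersurface in $\mathbb C^2$ contains a regular smooth curve $\gamma$ such that, near $\gamma(0)$,*
$$\lambda(\gamma(t))=O(t^{6m-4}),\qquad \theta(\gamma'(t))\sim\kappa t^{m-1}\ \ (\kappa\ne0),\qquad \lambda\gtrsim\operatorname{dist}(\cdot,\gamma)^2 .$$

*Proof.* The idea is that $\gamma$ meets a slice $u=\text{const}$ twice, and convexity forces $\lambda$ to be small along the whole chord between the two points.

After a complex affine change, $\gamma(0)=0$ and the hypersurface is $v=F$ with $F$ convex and $dF(0)=0$. Put $\Delta=\Delta_zF$. Since $D^2F\ge0$, the function $\sqrt{D^2F}$ is a seminorm. The triangle inequality in (3) and the Cauchy–Schwarz inequality give
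$$|\sqrt\lambda-\sqrt\Delta|\lesssim|F_z|,\qquad |D_z^2F|\lesssim\Delta,\qquad |F_{zu}|\lesssim\sqrt\Delta .\tag{10}$$

*Step 1: the gradient along $\gamma$.* Write $\gamma(t)=(z(t),u(t))$ and $\eta(t)=F_z(\gamma(t))$. On $\gamma$ we have
$$\sqrt\Delta\lesssim|t|^{3m-2}+|\eta|,\qquad u'=\theta(\gamma')+O(|\eta|).$$
Hence
$$|\eta'|\lesssim\Delta+\sqrt\Delta\,|u'|\lesssim|t|^{4m-3}+|\eta| .$$
Since $\eta(0)=0$, Gronwall's inequality gives
$$\eta=O(t^{4m-2}),\qquad\Delta(\gamma(t))=O(t^{6m-4}),\qquad u(t)\sim\kappa t^m/m .\tag{11}$$
In particular $z'(0)\ne0$. After a rotation of $z$ and a reparametrization, we may assume $\operatorname{Re}z(t)=t$.

*Step 2: a nearly flat chord.* Let $t>0$ be small. As $m$ is even, there is $t^*\in(-2t,-t/2)$ with $u(t^*)=u(t)$. Let $I$ be the segment joining $\gamma(t^*)$ to $\gamma(t)$ in the slice $u=u(t)$. Its length is comparable to $t$. Let $\partial_1,\partial_2$ be the unit derivatives in the $z$-plane along and perpendicular to $I$.

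We have $F_{11}\ge0$, and (11) gives $\int_IF_{11}=O(t^{4m-2})$. Let $T$ be the Taylor polynomial of degree $4m$ of $F_{11}|_I$ at the midpoint. The remainder is $O(t^{4m+1})$, and its second derivative is $O(t^{4m-1})$. So the mean of $|T|$ on $I$ is $O(t^{4m-3})$. Rescale $I$ to unit length and use the equivalence of norms on polynomials of bounded degree. This gives
$$F_{11}=O(t^{4m-3}),\qquad F_{1111}=O(t^{4m-5})\qquad\text{on }I .$$

*Step 3: the Levi form on the chord.* Apply Lemma 5(a) to the nonnegative function $F_{11}$ in the direction $\partial_2$. It gives $F_{1122}\ge-Ct^{2m-3/2}$ on $I$. Since $4m-5\ge2m-1$,
$$\partial_1^2\Delta=F_{1111}+F_{1122}\ge-Ct^{2m-3/2}\qquad\text{on }I .$$
Thus $\Delta$ exceeds its larger endpoint value by at most $Ct^{2m+1/2}$. By (11), $\Delta=O(t^{2m+1/2})$ on $I$. Integrating the second estimate in (10) along $I$ gives $F_z=O(t^{2m})$. The first estimate then gives
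$$\lambda=O(t^{2m+1/2})\qquad\text{on }I .$$

However, $\gamma$ is a Lipschitz graph over the $x$-axis through the origin. The point of $I$ with $x=0$ is therefore at distance $\gtrsim|u(t)|\asymp t^m$ from $\gamma$. At that point $\lambda\gtrsim t^{2m}$. This is a contradiction for small $t$. ∎

## 6. Construction of convex and $\mathbb C$-convex coordinates

Let $F$ be as in Lemma 7. Call a real-analytic germ $q(x,u)\ge0$ a *corrector* if, with $R=\sqrt q+|b_{xx}|$,
$$b^2\lesssim q\lesssim b,\qquad b_{xx}\ge-C\sqrt q,\qquad |q_{xx}|+b_{xxx}^2\lesssim R,\qquad |b_x|\le Cb+o(\sqrt q).\tag{12}$$
By Lemma 5, $q=b$ is always a corrector.

Write $\tilde q$ for the holomorphic extension $q(z,w)$, and keep $q$ for $q(x,u)$. Put
$$E=q+Ry^2+y^4,\qquad V=b+y^2 .$$
Then $R=o(1)$ and $y^2V\lesssim E\lesssim V$.

**Lemma 9.** *For any corrector, the following hold on $M$:*
$$|F|+|\tilde q|+|F_{zu}|^2\lesssim E,\qquad |F_z|^2=o(E).\tag{13}$$
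*Moreover, there are $\varepsilon,K>0$ such that on $M$*
$$D_z^2F(\zeta)+\operatorname{Re}\big[(\varepsilon\tilde q+2KzF_z)\zeta^2\big]\gtrsim E|\zeta|^2 .\tag{14}$$

*Proof.* From $c\in(b,b_x)$ and (12) we get $|c|+|c_x|\lesssim R$ and $|c_{xx}|\lesssim\sqrt R$. Recall also that $c=o(\sqrt b)$ and $b_u^2\lesssim b$. Hence
$$|F|+|F_x|\lesssim E,\qquad |F_y|\lesssim|y|V\lesssim\sqrt{EV},\qquad|F_{zu}|^2\lesssim y^2V .$$

Since $dq(0)=0$, on $M$ we have $\tilde q=q(x+iy,u)+o(|F|)$. Thus
$$\tilde q=q+iq_xy-\tfrac12q_{xx}y^2-\tfrac i6q_{xxx}y^3+O(y^4)+o(E).\tag{15}$$
Lemma 5(b) gives $\tilde q=O(E)$, which completes the proof of (13). Lemma 5(c) gives $q_x=o(\sqrt q)$. We also have
$$\operatorname{Re}(2zF_z)=xF_x+yF_y=2by^2+4y^4+o(E),$$
$$\operatorname{Im}(2zF_z)=yF_x-xF_y=o(\sqrt{EV}).$$

Fix $\varepsilon>0$ such that $\varepsilon q\le b$ and $\varepsilon|q_{xx}|\le R$. With $\Theta=\varepsilon\tilde q+2KzF_z$, the form in (14) has matrix entries
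$$H_{11}=F_{xx}+\operatorname{Re}\Theta,\qquad H_{22}=F_{yy}-\operatorname{Re}\Theta,\qquad H_{12}=F_{xy}-\operatorname{Im}\Theta .$$
The constants below are independent of $K$. The $o$-terms and the neighbourhood may depend on $K$.

*The first diagonal entry.* By (12), $b_{xx}\ge R-C\sqrt q$. Therefore
$$\begin{aligned}H_{11}&\ge\varepsilon q+\tfrac12Ry^2-C\big(\sqrt q\,y^2+\sqrt R\,|y|^3+y^4\big)+2Ky^2V+o(E)\\&\ge\tfrac\varepsilon2q+\tfrac14Ry^2+(2K-C_1)y^2V+o(E).\end{aligned}$$
For $K\ge C_1+1$ this gives $H_{11}\ge\kappa E+Ky^2V$, with $\kappa>0$.

*The second diagonal entry.* We have
$$H_{22}=2b+12y^2-\varepsilon q+o(V)\ge V/2 .$$

*The off-diagonal entry.* Here $F_{xy}=2b_xy+3c_xy^2+O(|y|^3)$, and $Ry^2=o(\sqrt{EV})$. The last condition in (12), together with (15), gives
$$|H_{12}|\le C_2|y|V+o(\sqrt{EV}).$$

If also $K\ge16C_2^2$, then $H_{12}^2\le\frac14H_{11}H_{22}$ near $0$. The form is then at least half of its diagonal part, which proves (14). ∎

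### Proof of Theorem 3

By Lemmas 6 and 7 we may assume (6). Apply Lemma 9 with $q=b$. The Cauchy–Kovalevskaya theorem gives a holomorphic germ $\Phi$ with values in $\mathbb C^2$ solving
$$\Phi_{zz}=\Big(2\,\frac{\det(\Phi_z,\Phi_{zw})}{\det(\Phi_z,\Phi_w)}-Kz\Big)\Phi_z+i\varepsilon\tilde q\,\Phi_w,\qquad\Phi(0,w)=(0,w),\quad\Phi_z(0,w)=(1,0).$$
It is a local biholomorphism, and the equation says that
$$\Gamma^w_{zz}=i\varepsilon\tilde q,\qquad 2\Gamma^w_{zw}-\Gamma^z_{zz}=Kz .$$
For $\xi=(\zeta,p\zeta)$ it follows that
$$\partial\rho(\Gamma(\xi,\xi))=\rho_w\zeta^2\big(i\varepsilon\tilde q+Kzp+O(|p|^2)\big).$$
By (2),
$$II^\Phi(\xi)=D_z^2F(\zeta)+\operatorname{Re}\big[\big((1-iF_u)\varepsilon\tilde q+2KzF_z\big)\zeta^2\big]+O(|F_z||F_{zu}|+|F_z|^2)|\zeta|^2 .$$
By (13), this differs from the form in (14) by $o(E)|\zeta|^2$. Hence it is nonnegative near $0$. ∎

### A sufficient condition for convexifiability

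**Proposition 10.** *Let $F$ be as in Lemma 7. Suppose there is a real-analytic germ $g(x,u)$ with $g(0)=0$ such that $q=g_x$ is a corrector and $g_u^2\lesssim q$. Then $M$ is convexifiable.*

*Proof.* Take $\varepsilon,K$ from Lemma 9. Define $h$ by $h_z=\varepsilon e^{-Kz^2/2}g(z,w)$ and $h(0,w)=0$. On $M$,
$$h_{zz}+Kzh_z=\varepsilon e^{-Kz^2/2}\tilde q=\varepsilon\tilde q+o(E).$$
Since $q_u^2\lesssim q$, we also have
$$g_w(z,w)=g_u+iq_uy+O(y^2+|F|)=O(\sqrt E).$$
By (13) and (14), Lemma 4 applies. ∎

### End of the proof of Theorem 2

We use (7) and (9), and interpret infinite powers of $x$ as zero. Put
$$q_0=f^2x^{2m-4}+f^4+\psi .$$

**Claim.** *If $q=\alpha f^2+\psi$ with $\alpha$ real-analytic, and $q\gtrsim q_0$, then $q$ is a corrector.*

Clearly $b^2\lesssim q\lesssim b$. Differentiating (7) gives
$$b_x=O\big(b+|f||x|^{m-1}+|x|^{2N-1}\big)=O(b)+o(\sqrt{q_0}),$$
$$b_{xx}=2\beta\phi'^2+(\beta\psi)_{xx}+O\big(|f||x|^{m-2}+f^2\big).$$
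In the second formula, the first two terms are nonnegative, and their sum is comparable to $x^{2m-2}$ by (9). The error is $O(\sqrt{q_0})$. Hence $b_{xx}\ge-C\sqrt q$ and $x^{2m-2}\lesssim R$. Finally,
$$|q_{xx}|+b_{xxx}^2\lesssim f^2+|f||x|^{m-2}+x^{2m-2}\lesssim R .$$
This proves the claim.

It remains to find $g$ in the cases not covered by Lemma 6 or excluded by Proposition 8.

*Case 1: $m=\infty$.* Here $f=u$ and $\psi=0$. Take $g=xu^4$. Then $g_x=q_0$ and $g_u^2\lesssim q_0$.

*Case 2: $m<\infty$ and $N\le3m-3$.* Take $g=\int_0^xq_0(t,u)\,dt$. For $|t|\le|x|$ we have $|f(t,u)|\le|f(x,u)|+C|x|^m$. Therefore
$$|g_u|=\Big|\int_0^x\big(2f(t,u)\,t^{2m-4}+4f(t,u)^3\big)\,dt\Big|\lesssim|f||x|^{2m-3}+|f|^3+|x|^{3m-3}.$$
Since $x^{6m-6}\lesssim\psi$, we obtain $g_u^2\lesssim q_0=g_x$.

*Case 3: $m\ge3$ is odd and $N>3m-3$.* Now $\operatorname{ord}\phi=m$, so $\varsigma\phi'\asymp x^{m-1}$ for a sign $\varsigma=\pm1$. Take
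$$g=-\varsigma f^3+xf^4+\int_0^x\psi(t)\,dt .$$
Then
$$g_x=f^2\varsigma\phi'\,(3-4\varsigma xf)+f^4+\psi\gtrsim q_0,$$
because $m-1$ is even and $m-1\le2m-4$. Also $g_u=O(f^2)$, so $g_u^2\lesssim g_x$.

In each case the claim and Proposition 10 show that $M$ is convexifiable. This completes the proof of Theorem 2. ∎

## References

[GH] A.-K. Gallagher and T. Harz, *On plurisubharmonic defining functions for pseudoconvex domains in $\mathbb C^2$*, arXiv:2204.13270.

[Ka] J. Kamimoto, *Newton polyhedra and order of contact on real hypersurfaces*, arXiv:2004.02475.

[Ki] C. O. Kiselman, *A differential inequality characterizing weak lineal convexity*, Math. Ann. 311 (1998), 1–10.

[KN] J. J. Kohn and L. Nirenberg, *A pseudo-convex domain not admitting a holomorphic support function*, Math. Ann. 201 (1973), 265–268.

[K1] M. Kolář, *Convexifiability and supporting functions in $\mathbb C^2$*, Math. Res. Lett. 2 (1995), 505–513.

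[K2] M. Kolář, *On local convexifiability of type four domains in $\mathbb C^2$*, in: Differential Geometry and Applications (Brno, 1998), Masaryk University, 1999.

[K3] M. Kolář, *Necessary conditions for local convexifiability of pseudoconvex domains in $\mathbb C^2$*, Rend. Circ. Mat. Palermo (2) Suppl. 69 (2002), 109–116.

[K4] M. Kolář, *Local convexifiability of some rigid domains*, Rend. Circ. Mat. Palermo (2) Suppl. 75 (2005), 251–257.

[K5] M. Kolář, *Generalized models and local invariants of Kohn–Nirenberg domains*, arXiv:math/0703058.

[K6] M. Kolář, *Higher order invariants of Levi degenerate hypersurfaces*, arXiv:0804.2986.
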